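\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\K{\mathbf k}\def\e{\epsilon}\def\bd{\partial}
\def\w{\mathcal W}\def\rw{\mathcal{RW}}\def\cc{\mathcal C}
\def\winf{\widehat{\mathcal W}_\infty}\def\cinf{\widehat{\mathcal C}_\infty}
\def\A{\mathcal A}\def\B{\mathcal B}\def\hh{\mathcal H}\def\T{\mathcal T}
\def\PP{\mathcal P}\def\OO{\mathcal O}
\def\f{\mathfrak f}\def\cf{\mathfrak c}\def\ssi{\mathrm{SS}^\infty}
\DeclareMathOperator{\perf}{Perf}\DeclareMathOperator{\calk}{Calk}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
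\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ques}[lem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Rabinowitz Fukaya categories of degenerate Liouville manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganatra, Gao and Venkatesh identify the Rabinowitz Fukaya category of a non-degenerate Liouville manifold with Efimov's formal punctured neighborhood of infinity of its wrapped Fukaya category. We show that this fails without non-degeneracy, in every dimension $2n\ge4$, even when all Lagrangians are taken as objects. Moreover, no Morita invariant construction recovers the Rabinowitz category from the wrapped category alone.

The proof computes the full wrapped Fukaya category of the torus bundle domains and their higher-dimensional analogues, using sheaves on the leaf space of a foliation.
\end{abstract}
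\maketitle

\section{Introduction}

The aim of this paper is to decide whether the Rabinowitz Fukaya category of an arbitrary Liouville manifold can be recovered from its wrapped Fukaya category.

Let $X$ be a Liouville manifold of dimension $2n$. Its Rabinowitz Fukaya category $\rw(X)$ has the same objects as the wrapped Fukaya category $\w(X)$. Its morphism complexes are the cones of the continuation maps from wrapped Floer chains to wrapped Floer cochains. On the algebraic side, Efimov \cite{Ef} attaches to a category $\cc$ its formal punctured neighborhood of infinity $\cinf$, which remembers the Yoneda modules of $\cc$ only up to operators of finite rank. Ganatra, Gao and Venkatesh \cite[Theorem 1.1]{GGV} construct a functor
\[
\Phi:\rw(X)\longrightarrow\widehat{\w(X)}_\infty
\]
for every $X$. Confirming a conjecture of Abouzaid, they prove that $\Phi$ is a quasi-equivalence when $X$ is \emph{non-degenerate}, meaning that finitely many Lagrangians satisfy the generation criterion of \cite{Ab}. This covers all Weinstein manifolds.

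Both sides of the comparison have been developed since \cite{BJK,KuS,Gao2,GG}, but we know of no result on whether $\Phi$ is an equivalence for a degenerate manifold. As $\Phi$ is always defined, one may hope that the hypothesis is an artifact of the proof. Our main result is that it is not. Following \cite{GGV}, all three categories have as objects a countable collection $\mathbf L$ of graded Spin Lagrangians, which may represent every isotopy class.

\begin{thm}\label{main}
For every $n\ge2$ there is a Liouville manifold $X$ of dimension $2n$, with connected boundary if $n\ge3$, such that $\w(X)$ has non-zero objects and the following hold for every collection $\mathbf L$.
\begin{enumerate}[label=(\roman*)]
\item If $K,L\in\mathbf L$ are non-zero in $\w$, then
\[
H^*\Phi:RW^*(K,L)\to H^*\winf(K,L)
\]
has infinite-dimensional kernel.
\item If $L\in\mathbf L$ is non-zero in $\w$, then $RW^*(L,L)$ is not isomorphic as a graded vector space to $H^*\winf(L',L')$ for any $L'\in\mathbf L$. In particular, no functor is a quasi-equivalence between $\rw(X)$ and $\widehat{\w(X)}_\infty$.
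\end{enumerate}
\end{thm}

Liouville surfaces are Weinstein up to deformation. So non-degeneracy can be omitted from the theorem of \cite{GGV} in dimension two and in no higher dimension.

Our manifolds $X=X_A$ are built from matrices $A\in SL_n(\Z)$. For $n=2$ they are the torus bundle domains of Geiges and Mitsumatsu \cite{Ge,Mi}, and in general they are partial mapping tori in the sense of Huang \cite{Hu}. The difficulty is that each morphism space of $\winf$ depends on \emph{all} objects of $\w$. We must therefore control every Lagrangian in $X_A$, with no generation theorem available.

We do this in three steps. First, we extend the comparison of Floer theory with sheaves \cite{GPS3} from isotropic stops to a fully faithful embedding for arbitrary real analytic stops (Theorem \ref{quant}). This follows a route suggested by Kuo \cite[Remark 1.1]{Kuo} and uses his description of wrapping on sheaves. Second, the doubling trick of \cite{GPS2} lets us embed $\w(X_A)$ into the compact objects of an equivariant version of Tamarkin's category \cite{Ta} of sheaves on a line (Theorem \ref{embed}). Third, we classify these compact objects (Theorem \ref{compact}), by an argument that resembles the triangularization of Mahler systems \cite{Ro}. They form a hereditary category with finite-dimensional $\Hom$ and infinite-dimensional $\mathrm{Ext}^1$. The Rabinowitz category retains almost all of $\mathrm{Ext}^1$, whereas Efimov's construction kills it.

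\subsection{No other formula works}
One might try to repair the statement by modifying Efimov's construction. The same computation rules this out. Let $\B$ be the graded category with objects $i\in\mathbb N$ and
\[
\B^0(i,j)=\begin{cases}\K&i=j\\0&i\ne j,\end{cases}\qquad
\B^1(i,j)=\K^{\oplus\mathbb N},\qquad \B^d=0\quad(d\neq0,1).
\]
Each $X_A$ contains Lagrangians $L_q$ lying over the closed orbits of its Liouville flow, which we call \emph{orbit cylinders} (\S\ref{manifolds}).

\begin{thm}\label{noformula}
Suppose that $\K$ is algebraically closed and $\mathbf L$ contains the orbit cylinders. Then $\perf\w(X_A)\simeq\perf\B$, independently of $n$ and $A$. If $\dim X_A\ne\dim X_{A'}$, no equivalence $\perf\w(X_A)\simeq\perf\w(X_{A'})$ is compatible with an equivalence $\perf\rw(X_A)\simeq\perf\rw(X_{A'})$.
\end{thm}

Thus the functor $\w\to\rw$ is not determined by the Morita class of $\w$. Our examples differ in dimension, and we leave the following open.

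\begin{ques}
Is $\rw(X)$ determined by $\w(X)$ together with $\dim X$?
\end{ques}

\subsection{Torus bundle domains}
Cieliebak, Lazarev, Massoni and Moreno \cite{CLMM} studied the subcategory of orbit cylinders in four-dimensional Anosov Liouville domains. They proved that it is not smooth and fails the generation criterion, and left these questions open for the full category. We settle them for torus bundles.

\begin{cor}\label{degenerate}
The manifolds $X_A$ are degenerate. Their full wrapped Fukaya categories are not split-generated by finitely many objects, and hence are not smooth.
\end{cor}

\subsection*{Conventions}
We work over a perfect field $\K$, with $\Z$-gradings. We pass freely between $A_\infty$, dg and $\K$-linear stable $\infty$-categories, and all limits and colimits are derived. We write $\perf$ for the split-closed pre-triangulated closure.

We use the standard identification of the wrapped Fukaya category defined by quadratic Hamiltonians with the one defined by localization \cite{GPS1,GPS2}; see \cite[\S3.1]{Gao1} and \cite[\S6]{OT}. Only the model of $\w$ is changed. The category $\rw$ and the functor $\Phi$ are always those of \cite{GGV}.

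\subsection*{Overview of paper}
In \S\ref{algebra} we compute $\cinf$ for a class of hereditary categories. In \S\ref{sheaves} we compare Floer theory and sheaves for non-isotropic stops. In \S\ref{geometry} we define $X_A$ and embed its wrapped Fukaya category into sheaves on a line, whose compact objects are classified in \S\ref{line}. The results stated above are proved in \S\ref{applications}.

\section{Homological algebra of hereditary categories at infinity}\label{algebra}

We recall what is needed from \cite{Ef,GGV}, and then isolate a situation in which $\cinf$ can be computed by counting degrees.

\subsection{Preliminaries}
Let $\calk$ be the quotient of complexes by perfect complexes. If $V,V'$ have bounded cohomology, then $H^*\calk(V,V')$ is $\Hom(H^*V,H^*V')$ modulo maps of finite rank. For an $A_\infty$ category $\cc$ with Yoneda modules $Y_K=\cc(-,K)$, the category $\cinf$ has the objects of $\cc$ and morphism complexes
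\begin{equation}\label{hochschild}
\cinf(K,L)=\mathrm{CC}^*\big(\cc^{op},\calk(Y_K,Y_L)\big).
\end{equation}
There is a functor $\overline Y:\cc\to\cinf$; see \cite[\S2.3]{GGV}. By Morita invariance of Hochschild cohomology, we may replace $\cc$ by $\perf\cc$ in \eqref{hochschild}, or restrict the Hochschild inputs to a split-generating subcategory.

The following hold for every Liouville manifold of dimension $2n$.
\begin{enumerate}[label=(R\arabic*)]
\item There is a functor $j:\w\to\rw$ with $\Phi\circ j\simeq\overline Y$ \cite[\S5.7]{GGV}.
\item As a bimodule, the cone of $j$ is a shift of the linear dual of the diagonal \cite[\S\S5.5--5.6]{GGV}. Hence for $K,L\in\perf\w$ there is a long exact sequence
\[
HW^{n-d}(L,K)^\vee\xrightarrow{c}HW^d(K,L)\xrightarrow{j}RW^d(K,L)\to HW^{n-1-d}(L,K)^\vee\xrightarrow{c}\cdots
\]
\item For $K,L\in\mathbf L$ the map $c$ has finite rank, since it is contraction with a copairing in the algebraic tensor product of two wrapped Floer complexes \cite[\S4.2]{GGV}. See also \cite[\S1]{BJK}.
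\end{enumerate}

\subsection{Hereditary categories}

\begin{defn}
A split-closed pre-triangulated category $\cc$ has \emph{property (H)} if it has a bounded $t$-structure with heart $\hh$ such that every object of $\hh$ has finite length and, for all non-zero $E,E'\in\hh$, the space $H^d\cc(E,E')$ is finite-dimensional for $d=0$, of countably infinite dimension for $d=1$, and zero otherwise.
\end{defn}

Since there are no extensions of degree two or more, every object of such a category is a finite sum of shifts of objects of $\hh$. The $t$-structure therefore restricts to any thick subcategory. So property (H) passes to thick subcategories, and it clearly passes to opposite categories.

\begin{prop}\label{calkin}
Suppose $\cc$ has property (H), and let $E,E'\in\hh$ be non-zero. Then $H^d\cinf(E,E')$ vanishes for $d\ne0$ and is infinite-dimensional for $d=0$.
\end{prop}

\begin{proof}
Let $\mathcal S\subset\cc$ be the full subcategory on one representative of each simple object of $\hh$. It generates $\cc$, so we may compute \eqref{hochschild} over $\mathcal S$. The category $H^*\mathcal S$ lives in degrees $0$ and $1$. Its degree zero part $D$ consists of the finite-dimensional division algebras $D_S=H^0\cc(S,S)$, which are separable because $\K$ is perfect.

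The modules $Y_E$ and $Y_{E'}$ have finite-dimensional cohomology on each object outside degree one. Hence the bimodule $\mathcal M=\calk(Y_E,Y_{E'})$ has cohomology only in degree zero.

The length filtration on the Hochschild complex is complete. The second page of its spectral sequence is the Hochschild cohomology of the graded category $H^*\mathcal S^{op}$ with coefficients in $H^*\mathcal M$. By separability, this is computed by normalized cochains relative to $D$. Such a cochain of length $l$ takes $l$ inputs of degree one to an output of degree zero, so it has total degree zero. The spectral sequence therefore degenerates and converges, and the cohomology is concentrated in degree zero.

The length zero term contains the $D_S$-linear maps $H^1Y_E(S)\to H^1Y_{E'}(S)$ modulo those of finite rank. This space is infinite-dimensional, since source and target are.
\end{proof}

\begin{prop}\label{formal}
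Suppose $\K$ is algebraically closed, $\cc$ has property (H), and $\hh$ has a countably infinite set of simple objects up to isomorphism. Then $\cc\simeq\perf\B$.
\end{prop}

\begin{proof}
We have $H^*\mathcal S\cong\B$. In a strictly unital minimal model of $\mathcal S$, any operation whose inputs all have degree one lands in degree two, and so vanishes. Thus $\mathcal S\simeq\B$.
\end{proof}

\section{Sheaves and Floer theory for non-isotropic stops}\label{sheaves}

In this section $Q$ is a closed real analytic Riemannian manifold. We embed partially wrapped Fukaya categories of $T^*Q$ into sheaves without assuming that the stop is isotropic.

\subsection{Wrapping sheaves}
Let $\Sh(Q)$ be the unbounded derived category of sheaves, and write $\ssi(F)\subset S^*Q$ for the microsupport at infinity. For closed $\f\subset S^*Q$, the subcategory $\Sh_\f(Q)$ of sheaves with $\ssi\subset\f$ is closed under limits and colimits. Let $\iota_\f^*$ be the left adjoint of its inclusion. We call $F\to G$ an \emph{$\f$-localization} if it is isomorphic under $F$ to the unit $F\to\iota_\f^*F$.

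Let $H$ be a homogeneous Hamiltonian of degree one with flow $\phi^t$. By \cite{GKS}, the flow lifts to autoequivalences $F\mapsto F^t$ with $\ssi(F^t)=\phi^t\ssi(F)$. The $F^t$ are the slices of a sheaf on $Q\times\R$ whose non-zero microsupport is
\begin{equation}\label{movie}
\{(\phi^t\zeta,\,t,\,-H(\zeta)):0\ne\zeta\in\mathrm{SS}(F)\}.
\end{equation}
Analytic flows preserve constructibility, which for us includes perfect stalks. If $H\ge0$ on $\mathrm{SS}(F)$, there are natural continuation maps $F^t\to F^{t'}$ for $t\le t'$. We use the following standard facts; see \cite[\S\S2--3]{Kuo}, and \cite{RS} for unbounded complexes.
\begin{enumerate}[label=(S\arabic*)]
\item $\colim_{t'\uparrow t}F^{t'}=F^t=\lim_{t'\downarrow t}F^{t'}$.
\item On any interval of times during which $\ssi(F^t)$ misses $\ssi(G)$, continuation induces isomorphisms on $\hom(G,F^t)$ and on $\hom(F^t,G)$.
\item If $G$ is constructible and $\ssi(F)$ misses $\ssi(G)$, then $\hom(G,F)=R\Gamma(Q,\mathcal Hom(G,\K_Q)\otimes F)$ \cite[Prop.~5.4.14]{KS}. So $\hom(G,-)$ preserves a filtered colimit whenever the terms and the colimit have $\ssi$ disjoint from $\ssi(G)$.
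\end{enumerate}
The next lemma is a variant of \cite[Theorem 1.2]{Kuo}.

\begin{lem}\label{wrap}
Suppose $H\ge0$ on $\mathrm{SS}(F)$, and put $F^\infty=\colim_{t\to\infty}F^t$.
\begin{enumerate}[label=(\roman*)]
\item If $\ssi(F^t)$ misses $\f$ for $0\le t<t_1$ and $F^{t_1}\in\Sh_\f$, then $F\to F^{t_1}$ is an $\f$-localization.
\item $H$ vanishes on $\ssi(F^\infty)$.
\item If $H$ has zero set $\f$ and $\ssi(F)$ misses $\f$, then $F\to F^\infty$ is an $\f$-localization.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (S1) and (S2) by testing against $G\in\Sh_\f$. For (ii), the flow commutes with colimits, so the continuation maps of $F^\infty$ are invertible. The associated sheaf on $Q\times\R$ is then constant along $\R$, and \eqref{movie} gives $H=0$. Part (iii) follows from (ii) and (S2).
\end{proof}

\subsection{Floer-theoretic preliminaries}
Write $\bd K$ for the Legendrian at infinity of a cylindrical Lagrangian $K$, and $HW_\f$ for morphisms in $\w(T^*Q,\f)$. The first two facts below are part of the construction of this category \cite[\S3]{GPS1}, \cite[\S2]{GPS2}.
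\begin{enumerate}[label=(F\arabic*)]
\item $HW_\f(K,K')=\colim_t HF(K^t,K')$ for any cofinal positive isotopy $K^t$ avoiding $\f$. An isotopy is cofinal if $\bd K^t$ converges into $\f$, or if it is the flow for all positive times of a Hamiltonian $H\geq0$ with zero set $\f$. The maps in the colimit are products with continuation elements. These elements are invertible in $\w(T^*Q,\f)$, and the maps are isomorphisms as long as $\bd K^t$ misses $\bd K'$.
\item A sequence $Z_1,Z_2,\dots$ of mutually transverse Lagrangians with disjoint boundaries defines a directed category $\OO$ with $\OO(Z_i,Z_j)=CF(Z_i,Z_j)$ for $i>j$. It maps to $\w(T^*Q,\f)$ for every $\f$ missing all the $\bd Z_i$, compatibly with stop removal. If it is a union of cofinal wrapping sequences, its localization at their continuation elements is a full subcategory of $\w(T^*Q,\f)$.
\item \cite[Theorem 1.1 and \S1.3]{GPS3} For closed subanalytic isotropic $\Lambda$ there is an equivalence
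\[
\Psi_\Lambda:\perf\w(T^*Q,\Lambda)^{op}\to\Sh_\Lambda(Q)^c
\]
onto the compact objects. It sends linking disks and cotangent fibers to corepresentatives of microstalks and stalks. For $\Lambda'\subset\Lambda$, it identifies stop removal with $\iota_{\Lambda'}^*$.
\end{enumerate}
Call a countable collection of Lagrangians \emph{generic} if they are mutually transverse and their boundaries are analytic and pairwise disjoint. This can be arranged by small isotopies \cite[Ch.~6]{CE}.

\subsection{The comparison}

\begin{thm}\label{quant}
To each Lagrangian $K\subset T^*Q$ with analytic boundary one can assign a constructible sheaf $F_K$, supported in the closure of the projection of $K$ and with $\ssi(F_K)\subset\bd K$, so that the following holds.

Let $\f\subset S^*Q$ be the (possibly empty) zero set of an analytic function $H\ge0$, and let $\mathcal V\subset\w(T^*Q,\f)$ be the full subcategory on a generic collection. Then there is a fully faithful functor
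\[
\mathcal V^{op}\to\Sh_\f(Q)^c,\qquad K\mapsto\iota_\f^*F_K .
\]
\end{thm}

\begin{proof}
Write $g^t$ for the action of the geodesic flow on Legendrians, Lagrangians and sheaves. Superscripts $t$ refer to the flow of $H$.

\emph{Step 1: the sheaf $F_K$.}
As in the treatment of the Nadler--Zaslow correspondence in \cite{GPS3}, we place a stop just in front of $K$. Call $(\e,\Lambda)$ \emph{adapted} to $K$ if the Legendrians $g^t\bd K$, $0\le t\le\e$, are pairwise disjoint, and $\Lambda$ is a closed analytic Legendrian submanifold meeting their union exactly in $g^\e\bd K$.

The isotopy $g^tK$, $t\uparrow\e$, is then cofinal for the stop $\Lambda$. So $HW_\Lambda(K,K')$ is finite-dimensional for every $K'$. It vanishes if $K'$ is a small linking disk at a point of $\Lambda\setminus g^\e\bd K$. By (F3), $\Psi_\Lambda K$ is constructible with $\ssi\subset g^\e\bd K$. Set
\[
F_K=g^{-\e}\,\Psi_\Lambda K .
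\]
By Lemma \ref{wrap}(i), the continuation map $F_K\to\Psi_\Lambda K$ is a $\Lambda$-localization.

Up to isomorphism, $F_K$ does not depend on the adapted pair. Indeed, removing the components of $\Lambda$ outside $g^\e\bd K$ does not change $\Psi_\Lambda K$. For $\e'<\e$, the stop $g^{\e'}\bd K\cup g^\e\bd K$ is adapted with parameter $\e'$. By Lemma \ref{wrap}(i), removing its first part acts on the sheaf of $K$ by $g^{\e-\e'}$.

Finally, $HW_\Lambda(K,T_x^*Q)=0$ if the fiber misses all the $g^tK$. So $F_K$ is supported within distance $O(\e)$ of the projection of $K$, and $\e$ is arbitrarily small.

\emph{Step 2: a functor on the directed category.}
For each $K\in\mathcal V$ choose generic times $0=t_0<t_1<\cdots\to\infty$. Make the steps so short that the Legendrians $\bd K^t$, $t_i\le t\le t_{i+1}$, are pairwise disjoint; a uniform step size works because $H$ is autonomous and positive on $\bd K$. After compactly supported perturbations, the $K^{t_i}$ form a generic collection. Enumerate them as $Z_1,Z_2,\dots$, respecting the order of each wrapping sequence, and form $\OO$.

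Choose inductively $\e_m\downarrow0$ and stops
\[
\Lambda_0=\varnothing,\qquad\Lambda_m=\Lambda_{m-1}\cup\bigcup_{i\le m}g^{\e_m}\bd Z_i
\]
with two properties. First, the Legendrians $g^t\bd Z_i$ with $i\le m$ and $0\le t\le\e_m$ are disjoint from each other and from $\Lambda_{m-1}$. Second, $\Lambda_m$ misses every $\bd Z_i$. The first holds for small $\e_m$, and the second for generic $\e_m$ by Sard's theorem. Then $(\e_m,\Lambda_m)$ is adapted to $Z_1,\dots,Z_m$.

By (F2) and (F3) we obtain functors $\Psi_m:\OO^{op}\to\Sh_{\Lambda_m}(Q)$ and natural maps $\Psi_{m+1}\to\Psi_m$ that are objectwise $\Lambda_m$-localizations. For $Z=Z_i$ and $m\ge i$, Lemma \ref{wrap}(i) identifies $\Psi_{m+1}Z\to\Psi_mZ$ with the continuation map $g^{\e_{m+1}}F_Z\to g^{\e_m}F_Z$. By (S1), the functor
\[
\Psi=\lim_m\Psi_m:\OO^{op}\to\Sh(Q)
\]
sends $Z$ to $F_Z$, and the projections $\Psi Z\to\Psi_mZ$ are continuation maps.

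Let $Z'=Z_i$ and $Z=Z_j$ with $m\ge i>j$. Since $g^t\bd Z'$ misses $\bd Z$ for $0\le t\le\e_m$, we have
\begin{equation}\label{unwrapped}
\begin{split}
HF^*(Z',Z)&\cong HW^*_{\Lambda_m}(Z',Z)\cong\Hom^*(\Psi_mZ,\Psi_mZ')\\
&\cong\Hom^*(F_Z,\Psi_mZ')\cong\Hom^*(F_Z,F_{Z'}),
\end{split}
\end{equation}
by (F1), (F3), adjunction and (S2), respectively. The composite is the map induced by $\Psi$.

\emph{Step 3: continuation elements.}
Let $Z$ and $Z'=Z^\delta$ be consecutive terms of a wrapping sequence, with continuation element $\kappa$. We claim that $\Psi(\kappa):F_Z\to F_{Z'}$ is isomorphic under $F_Z$ to the continuation map $F_Z\to(F_Z)^\delta$.

Take $m$ large, and put $\e=\e_m$ and $\Lambda'=g^\e\bd Z'\subset\Lambda_m$. Then $\Lambda'$ misses $\bd Z^t$ for $0\le t\le\delta$. For $t$ away from $\delta$ this holds because $\e$ is small. For $t$ near $\delta$, in a one-jet neighborhood of $\bd Z'$, the Legendrian $\bd Z^t$ is the jet of a non-positive function and $\Lambda'$ is the jet of a positive one. Hence $\kappa$ is invertible in $\w(T^*Q,\Lambda')$.

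The two composites
\[
F_Z\xrightarrow{\Psi(\kappa)}F_{Z'}\to g^\e F_{Z'}
\qquad\text{and}\qquad
F_Z\to\Psi_mZ\xrightarrow{\Psi_m(\kappa)}\Psi_mZ'
\]
agree, so they are a $\Lambda'$-localization. By (S2) and Lemma \ref{wrap}(i), so is
\[
F_Z\to(F_Z)^\delta\to g^\e(F_Z)^\delta .
\]
There is thus an isomorphism $u:(F_Z)^\delta\to F_{Z'}$ such that $g^\e u$ intertwines these two localizations. By naturality of continuation, $\Psi(\kappa)$ and $F_Z\to(F_Z)^\delta\xrightarrow{u}F_{Z'}$ agree after composing with $F_{Z'}\to g^\e F_{Z'}$. They are equal by the last isomorphism in \eqref{unwrapped}, which proves the claim.

\emph{Step 4: localization.}
By Step 3 and (S2), the functor $\iota_\f^*\Psi$ inverts the continuation elements. By (F2) it induces a functor on $\mathcal V^{op}$. On morphisms this is the composite
\begin{align*}
HW_\f^*(K,K')&=\colim_iHF^*(K^{t_i},K')\cong\colim_i\Hom^*(F_{K'},(F_K)^{t_i})\\
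&\cong\Hom^*(F_{K'},(F_K)^\infty)=\Hom^*(\iota_\f^*F_{K'},\iota_\f^*F_K),
\end{align*}
where we used Steps 2 and 3, then (S3), then Lemma \ref{wrap}(iii). So it is fully faithful. Each $\iota_\f^*F_K$ is compact in $\Sh_\f(Q)$ by (S3).
\end{proof}

\section{The wrapped Fukaya category of $X_A$}\label{geometry}

We now define our manifolds, realize them as Liouville hypersurfaces in cosphere bundles, and apply Theorem \ref{quant}.

\subsection{The manifolds}\label{manifolds}
Fix $n\ge2$. Let $A\in SL_n(\Z)$ have a simple real eigenvalue $\mu>1$ that exceeds all other eigenvalues in modulus. Choose a vector $e$ and a linear form $y$ on $\R^n$ with
\[
Ae=\mu e,\qquad y\circ A=\mu y,\qquad y(e)=1,
\]
and assume that $y$ is injective on $\Z^n$. For example, let $A$ be the square of the companion matrix of $x^n-x-1$. That companion matrix is non-negative and primitive, so Perron--Frobenius applies, and injectivity follows from the irreducibility of the polynomial \cite{Se}.

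The group $\Pi=\Z^n\rtimes_A\Z$ acts affinely on $\R^n$ and, through $y$, on $\R$. On $\R$ the subgroup $\Z^n$ acts by a dense group of translations, and the generator $\varphi$ of $\Z$ acts by multiplication by $\mu$. For a covector $p$ put $\eta=p(e)$. Define
\[
X_A=\{(q,p)\in T^*\R^n:\eta>0\}/\Pi,\qquad\lambda=p\,dq,
\]
and
\[
M=(\R^n\times\R_{>0})/\Pi,\qquad\varphi(q,s)=(Aq,\mu s).
\]
Thus $M$ is the mapping torus of $A$ on $T^n$. It is closed, analytic and parallelizable.

Write $p=\eta(dy+u)$ with $u(e)=0$, and set $s=1/\eta$. This makes $X_A$ a vector bundle of rank $n-1$ over $M$, with fiber coordinate $u$. The Liouville flow is $(q,s,u)\mapsto(q,e^{-t}s,u)$. Since $\varphi$ acts on $u$ with eigenvalues of modulus greater than one, the flow expands the fibers exponentially.

Choose a $\Pi$-invariant fiber metric depending only on $s$, and average its squared norm over a long time interval. The resulting function $\rho$ depends only on $p$ and strictly increases along the flow off the zero section. So $X_A$ is the completion of the Liouville domain $X_0=\{\rho\le1\}$, and its core is $M$. The boundary is an $S^{n-2}$-bundle over $M$, which is connected when $n\ge3$.

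For $q\in\Q^n$ the orbit $\Pi q$ is discrete. The \emph{orbit cylinder} $L_q\cong S^1\times\R^{n-1}$ is the image of $\{q\}\times\{\eta>0\}$. It is properly embedded, $\lambda$ vanishes on it, and it projects to a closed orbit $o_q\subset M$.

\subsection{Doubling}
Write covectors on $M$ as $p\,dq+\sigma\,ds$. The function $h=s\eta$ is $\Pi$-invariant, and $\{h=1\}$ is identified with the open subset $\{\eta>0\}$ of $S^*M$. On it the Reeb flow is $\dot q=se$, $\dot\sigma=-\eta$, so the function $w=-\sigma/\eta$ increases at unit speed. The hypersurface $\{w=0\}$ is exactly $(X_A,\lambda)$. Hence $X_0\subset S^*M$ is a Liouville hypersurface, and the time $w$ pushoff of its core is
\[
\cf_w=\R_{>0}\cdot(dy-w\,ds).
\]

We give $X_A$ the grading induced from $T^*M$. The background class is zero, since $w_2(M)=0$. The orbit cylinders are Spin, and they are gradable because the cone over $L_q$ is an open subset of the conormal bundle of $o_q$.

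For any Liouville hypersurface, Weinstein or not, stabilization followed by inclusion is fully faithful once a small positive pushoff is added to the stop \cite[Introduction, Theorem 1.5 and Example 10.7]{GPS2}. The stop may also be replaced by its core \cite[\S1.1]{GPS2}. For small $\e>0$ we thus have a fully faithful functor
\begin{equation}\label{doubling}
\w(X_A)\hookrightarrow\w(X_A\times T^*[0,1])\hookrightarrow\w(T^*M,\cf_0\sqcup\cf_\e),\qquad L\mapsto L^\cup .
\end{equation}
Here $L^\cup$ is the product of $L$ with a U-shaped arc linking $w=0$, made cylindrical, inside the cone over a thin neighborhood of $X_0$. We use three features of this construction.
\begin{enumerate}[label=(D\arabic*)]
\item $\bd L^\cup\subset\{\eta>0,\ |w|<\e\}\setminus\cf_0$.
\item $L^\cup$ is zero in $\w(T^*M)$, because once the stops are removed the functor factors through $\w(X_A\times\C_{\mathrm{Re}\ge0})=0$.
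\item If $\lambda|_L=0$, then by narrowing the arc we may take $L^\cup$ in the cone over an arbitrarily small neighborhood of $L\cap X_0$.
\end{enumerate}

\subsection{Passing to the leaf space}
The fibers of $y:\R^n\times\R_{>0}\to\R$ are contractible. So pullback identifies $\Sh_{\cf_0}(M)$ with the category of $\Pi$-equivariant sheaves on $\R$ with microsupport in $\R_{\ge0}\,dy$ \cite[Prop.~5.4.5]{KS}. Let
\[
\T\subset\Sh_{\cf_0}(M)
\]
be the left orthogonal of the locally constant sheaves. It consists of the $F$ with $R\Gamma_c(\R,F)=0$.

\begin{thm}\label{embed}
For any collection $\mathbf L$ there is a fully faithful functor
\[
\Xi:\w(X_A)^{op}\to\T^c,\qquad\Xi(L)=\iota_{\cf_0}^*F_{L^\cup}.
\]
\end{thm}

\begin{proof}
The set $\f=\cf_0\sqcup\cf_\e$ is the union of two analytic sections of $S^*M$, so Theorem \ref{quant} applies to it. Make the $L^\cup$ generic, and define $\Xi$ by composing \eqref{doubling}, the functor of that theorem, and $\iota_{\cf_0}^*$.

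Put $F=F_{L^\cup}$. The object $\Xi(L)$ is compact by (S3). By (D2) and Theorem \ref{quant} for the empty stop, $\iota_\varnothing^*F=0$. So $\Xi(L)\in\T$. For full faithfulness it remains to show that
\begin{equation}\label{removal}
\hom(F,G)\to\hom(F,\iota_{\cf_0}^*G)
\end{equation}
is an isomorphism for every $G\in\Sh_\f(M)$.

Apply the Hamiltonian $H=-s\sigma$, which is non-negative on $\f$. Its flow is lifted from the flow $s\mapsto e^{-t}s$ on $M$, and takes $\cf_w$ to $\cf_{e^tw}$. The microsupport of $G^\infty$ lies in the closure of $\cf_0\cup\bigcup_{w\ge\e}\cf_w$. On this closure $H$ vanishes only along $\cf_0$, so $G^\infty\in\Sh_{\cf_0}(M)$ by Lemma \ref{wrap}(ii).

Every $G'\in\Sh_{\cf_0}(M)$ is constant along the flow on $M$, so $\hom(G^t,G')$ is independent of $t$. Therefore $G^\infty=\iota_{\cf_0}^*G$. By (D1), the microsupports at infinity of all the $G^t$ and of $G^\infty$ miss $\ssi(F)$. Now (S2) and (S3) show that \eqref{removal} is an isomorphism.
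\end{proof}

\section{Compact equivariant sheaves on the line}\label{line}

This section shows that $\T^c$ has property (H). The argument is elementary, and rests on the fact that $\Pi$ contains both dense translations and a dilation.

\subsection{Persistence modules}
A sheaf $F$ on $\R$ has microsupport in $\R_{\ge0}\,dy$ exactly when $R\Gamma([z',z],F)\to F_z$ is an isomorphism for all $z'\le z$; see \cite[\S\S3.5, 5.2]{KS} and \cite{KS2}. Such a sheaf has transition maps $F_z\to F_{z'}$ for $z'\le z$, and
\[
R\Gamma((-\infty,z),F)=\lim_{z'\uparrow z}F_{z'},\qquad
R\Gamma_c(\R,F)=\colim_{z\to-\infty}F_z[-1].
\]
The standard $t$-structure restricts to $\T$. Its heart $\PP$ is the category of $\Pi$-equivariant families of vector spaces $(E_z)_{z\in\R}$, with compatible transition maps, such that
\begin{enumerate}[label=(P\arabic*)]
\item $E_z=\colim_{z'\downarrow z}E_{z'}$;
\item every element is killed by some transition map.
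\end{enumerate}
Kernels, cokernels and filtered colimits in $\PP$ are computed levelwise.

Let $\soc_zE\subset E_z$ be the subspace killed by all transition maps to levels $z'<z$.

\begin{lem}\label{socle}
A non-zero family satisfying (P1) and (P2) has $\soc_zE\ne0$ for some $z$.
\end{lem}

\begin{proof}
Take a non-zero element, and consider the set of lower levels at which its image vanishes. This set is non-empty by (P2), open by (P1), and closed under decreasing the level. So it has the form $(-\infty,z)$. The image at level $z$ is a non-zero element of $\soc_zE$.
\end{proof}

\subsection{Objects attached to closed orbits}
The stabilizer $\Pi_z$ of $z\in\R$ contains no non-trivial translation, so it is trivial or infinite cyclic. When it is non-trivial, and $\xi\ne0$ is a finite-dimensional representation of it, define
\[
P_{z,\xi}=\Ind_{\Pi_z}^\Pi\big(\K_{[z,\infty)}\otimes\xi\big)\in\PP,\qquad
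(P_{z,\xi})_{z'}=\bigoplus_{\substack{\gamma\in\Pi/\Pi_z\\ \gamma z\le z'}}\gamma\xi .
\]
Its socle consists of the space $\gamma\xi$ at each level $\gamma z$.

\begin{lem}\label{corep}
For $F\in\T$, taking stalks gives $\hom(P_{z,\xi},F)\cong R\Hom_{\Pi_z}(\xi,F_z)$.
\end{lem}

\begin{proof}
Translate $z$ to $0$, and let $\gamma$ be the generator of $\Pi_z$ acting by a factor $\nu>1$. Replacing $F$ by $\xi^\vee\otimes F$, the left side becomes the derived $\gamma$-invariants of the fiber of
\[
R\Gamma(\R,F)\to R\Gamma((-\infty,0),F).
\]

For a complex $C$ with an endomorphism $\theta$, consider the limit and the colimit of $\cdots\xrightarrow{\theta}C\xrightarrow{\theta}C\xrightarrow{\theta}\cdots$. The map from the first to the second is an isomorphism on the fibers of $\theta-1$, because $\theta$ acts invertibly on the fiber of $\theta-1:C\to C$.

Apply this to $F_1\xrightarrow{\gamma}F_\nu\to F_1$. The limit is $R\Gamma(\R,F)$ and the colimit is $F_0$, so these have the same derived invariants. Apply it next to $F_{-1}\xrightarrow{\gamma^{-1}}F_{-1/\nu}\to F_{-1}$. The limit is $R\Gamma((-\infty,0),F)$, and the colimit is zero because $F\in\T$. So $R\Gamma((-\infty,0),F)$ has no derived invariants.
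\end{proof}

In particular, $P_{z,\xi}$ is compact in $\T$, and $\hom(P_{z,\xi},-)$ raises cohomological degree by at most one.

Any finite-dimensional subrepresentation $\xi\subset\soc_zE$ gives a map $P_{z,\xi}\to E$. It is injective on socles, and hence injective by Lemma \ref{socle}. If $\xi$ is irreducible, then $P_{z,\xi}$ is simple. Indeed, a non-zero subobject contains $\xi$ in its socle, so the identity of $P_{z,\xi}$ factors through it.

Let $\A\subset\PP$ be the Serre subcategory of objects of finite length whose composition factors are of the form $P_{z,\xi}$.

\begin{lem}\label{ext}
For non-zero $E,E'\in\A$, the space $\Hom^d(E,E')$ is finite-dimensional for $d=0$, of countably infinite dimension for $d=1$, and zero otherwise.
\end{lem}

\begin{proof}
As a $\Pi_z$-module, $(P_{z',\xi'})_z$ is the sum of a finite-dimensional part, coming from $\gamma z'=z$, and a free part, coming from $\gamma z'<z$. The free part has countably infinite rank because the orbit $\Pi z'$ is dense. For a free $\K[\Z]$-module $N$, the complex $R\Hom_\Z(\xi,N)$ is the space of coinvariants $(\xi^\vee\otimes N)_\Z$ placed in degree one. Lemma \ref{corep} now proves the statement for simple objects. The general case follows from long exact sequences, since $\Hom^1$ is right exact in both variables.
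\end{proof}

\subsection{Finite generation}
Call $E\in\PP$ \emph{finitely generated} if it is not a directed union of proper subobjects. This property passes to quotients.

Let $R$ be the Novikov ring of series $\sum c_iT^{a_i}$ with $0\le a_i\to\infty$. It is a valuation ring; let $\mathfrak m$ be its maximal ideal. For $E\in\PP$, form the coinvariants
\[
\overline E=\Big(\bigoplus_{z\in\R}E_z\Big)_{\Z^n}\cong\bigoplus_{[z]\in\R/y(\Z^n)}E_z .
\]
By (P2) this is an $R$-module, with $T^a$ acting by the transition maps $E_z\to E_{z-a}$. The element $\varphi$ acts bijectively on it, and $\varphi T^a=T^{\mu a}\varphi$. The subspace killed by $\mathfrak m$ is $\soc\overline E=\bigoplus_{[z]}\soc_zE$.

\begin{lem}\label{key}
If $E$ is finitely generated, then $\soc\overline E$ is finite-dimensional.
\end{lem}

\begin{proof}
An element of $E_z$ defines a map $\Ind_1^\Pi\K_{(-\infty,z)}\to E$. Its image is the subobject generated by the transitions of that element to levels \emph{strictly} below $z$. By (P1), $E$ is the sum of these subobjects, and so it is the sum of finitely many of them. Thus there are $e_1,\dots,e_N$ with
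\[
\overline E=\sum_{m\in\Z}\mathfrak m\,W_m,\qquad W_m=\varphi^m(Re_1+\dots+Re_N).
\]
Each $e_i$ lies in a finite part of this sum and is killed by a power of $T$. Applying powers of $\varphi$, we find $a,b>0$ and $d\ge1$ such that
\begin{equation}\label{recursion}
T^{b\mu^m}W_m=0,\qquad W_m\subset T^{a\mu^m}\sum_{|l-m|\le d}W_l\qquad(m\in\Z).
\end{equation}

Put $U_m=\sum_{l\le m}W_l$ and $V_m=\sum_{m<l\le m+d}W_l$. Then $U_m$ is killed by $T^{b\mu^m}$. For any $m'<m$, applying \eqref{recursion} to the $W_l$ with $m'<l\le m$ gives
\[
U_m\subset U_{m'}+V_m+T^{a\mu^{m'}}U_m .
\]
Iterating this inclusion finitely many times gives $U_m\subset U_{m'}+V_m$. Now choose $m'$ with $b\mu^{m'}\le a\mu^m$. Then
\[
W_m\subset T^{a\mu^m}(U_m+V_m)\subset T^{a\mu^m}U_{m'}+V_m=V_m .
\]
It follows that $V_m\subset V_{m+1}$ and $\overline E=\bigcup_mV_m$. Each $V_m$ is a quotient of $R^{Nd}$.

Any $r$ linearly independent elements of $\soc\overline E$ lie in some $V_m$. Their lifts generate a finitely generated submodule of $R^{Nd}$. Since $R$ is a valuation ring, this submodule is free of rank at most $Nd$. It surjects onto $(R/\mathfrak m)^r$, so $r\le Nd$.
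\end{proof}

\begin{prop}\label{finitelength}
Every finitely generated object of $\PP$ lies in $\A$.
\end{prop}

\begin{proof}
Let $E\ne0$ be finitely generated. By Lemmas \ref{socle} and \ref{key}, the classes $[z]$ with $\soc_zE\ne0$ form a non-empty finite set. It is permuted by $\varphi$, so each such $z$ has non-trivial stabilizer. Hence $E$ contains a simple subobject $P_{z,\xi}$.

The subobjects $E_\alpha\subset E$ that lie in $\A$ form a directed family. Let $E'$ be their union, and suppose $E'\ne E$. Then $E/E'=\colim E/E_\alpha$ is finitely generated and non-zero, so it contains some $P_{z,\xi}$. By compactness, this inclusion lifts to $P_{z,\xi}\hookrightarrow E/E_\alpha$ for some $\alpha$. The preimage in $E$ lies in $\A$ and is not contained in $E'$, a contradiction. So $E=E'$, and finite generation gives $E=E_\alpha$ for some $\alpha$.
\end{proof}

\begin{thm}\label{compact}
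The compact objects of $\T$ are the finite sums of shifts of objects of $\A$. In particular, $\T^c$ has property (H), with heart $\A$.
\end{thm}

\begin{proof}
Such sums are compact by Lemma \ref{corep}. Conversely, let $F$ be compact. Since $F=\colim\tau_{\le m}F$, it is bounded above. Let $E=H^mF$ be its top cohomology. If $E$ is a directed union of subobjects $E_\alpha$, then $F\to E[-m]$ factors through some $E_\alpha[-m]$, and so $E=E_\alpha$. Thus $E\in\A$ by Proposition \ref{finitelength}, and $\tau_{<m}F$ is again compact. By descending induction, every $H^mF$ lies in $\A$.

By Lemma \ref{corep}, each connecting map $H^mF[-m]\to\tau_{<m}F[1]$ vanishes. Therefore $F\cong\bigoplus_mH^mF[-m]$, and the sum is finite by compactness. Property (H) follows from Lemma \ref{ext}.
\end{proof}

\section{Proofs of the main results and an example}\label{applications}

Fix $X=X_A$ and a collection $\mathbf L$. By Theorems \ref{embed} and \ref{compact}, $\cc=\perf\w$ is a thick subcategory of $(\T^c)^{op}$, so it has property (H). Let $\hh$ be its heart.

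\subsection{Failure of the equivalence}

\begin{lem}\label{nonzero}
Each orbit cylinder $L_q$ is a non-zero object of $\w$.
\end{lem}

\begin{proof}
Use a wrapping Hamiltonian $H$ that depends only on $p$. On the universal cover its flow is $q\mapsto q+t\nabla_pH$, and $\nabla_pH\neq0$ at infinity. So no chord at infinity begins and ends on the same lift of $L_q$. The summand of $HW^*(L_q,L_q)$ in the homotopy class of constant paths is therefore $H^*(L_q)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Non-zero objects exist by Lemma \ref{nonzero}. Let $K,L\in\mathbf L$ be non-zero, and decompose them in $\cc$ as finite sums
\[
K=\bigoplus_aK_a[-a],\qquad L=\bigoplus_bL_b[-b],\qquad K_a,L_b\in\hh .
\]

(i) Up to shifts, $HW^*(K,L)$ is the sum of the finite-dimensional spaces $H^0\cc(K_a,L_b)$ and the spaces $H^1\cc(K_a,L_b)$. At least one of the latter is infinite-dimensional. By Proposition \ref{calkin}, the functor $\overline Y$ kills all of them. On the other hand, $j$ has finite-dimensional kernel on $HW^*(K,L)$ by (R2) and (R3). By (R1), the kernel of $H^*\Phi$ contains $j(\ker H^*\overline Y)$, which is infinite-dimensional.

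(ii) Let $\Delta(L)=\{b-a:L_a\neq0,\ L_b\ne0\}$. This is a non-empty finite set, symmetric about $0$. By Proposition \ref{calkin}, $H^d\winf(L,L)$ is infinite-dimensional exactly when $d\in\Delta(L)$.

By property (H), $HW^d(L,L)$ is infinite-dimensional exactly when $d\in1+\Delta(L)$. By (R2) and (R3), $RW^d(L,L)$ is then infinite-dimensional exactly when
\[
d\in\big(1+\Delta(L)\big)\cup\big(n-2-\Delta(L)\big).
\]
This non-empty finite set is symmetric about $(n-1)/2\ne0$. It cannot also be symmetric about $0$, so it differs from $\Delta(L')$ for every $L'$.
\end{proof}

\subsection{The Morita class of the wrapped category}

\begin{lem}\label{infinite}
If $\mathbf L$ contains the orbit cylinders, then $\hh$ has a countably infinite set of simple objects up to isomorphism.
\end{lem}

\begin{proof}
For any set of simple objects of $\hh$, the objects of $\cc$ whose composition factors lie in that set form a thick subcategory. Since $\mathbf L$ is countable and split-generates $\cc$, there are at most countably many simple objects.

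Let $q\in\Q^n$ and $z=y(q)$. As $y$ is injective on $\Q^n$, the stabilizer of $q$ is $\Pi_z$, which is infinite cyclic. By (D3) and Theorem \ref{quant}, the sheaf $F_{L_q^\cup}$ is supported in a tubular neighborhood of $o_q$. So its lift to the universal cover is induced from $\Pi_z$. The left adjoint $\iota_{\cf_0}^*$ commutes with induction, and therefore
\[
H^m\Xi(L_q)=\Ind_{\Pi_z}^\Pi E_m
\]
for $\Pi_z$-equivariant families $E_m$ satisfying (P1) and (P2). Some $E_m$ is non-zero, by Lemma \ref{nonzero}.

Since $\Z^n$ acts freely on $\Pi/\Pi_z$, the space $\bigoplus_{z'}\soc_{z'}E_m$ injects into $\soc\overline{H^m\Xi(L_q)}$, which is finite-dimensional. The only finite $\Pi_z$-orbit in $\R$ is $\{z\}$. So the socle of $E_m$, which is non-zero by Lemma \ref{socle}, lies at level $z$. Thus $\Xi(L_q)$ has a composition factor $P_{z,\xi}$ in $\A$.

The order of $q$ in $\Q^n/\Z^n$ is invariant under $\Pi$, so the levels $y(q)$ lie in infinitely many $\Pi$-orbits. Hence infinitely many simple objects of $\A$ occur as composition factors of objects of $\hh$. This would be impossible if $\hh$ had finitely many simple objects.
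\end{proof}

\begin{proof}[Proof of Theorem \ref{noformula}]
The equivalence $\perf\w(X_A)\simeq\perf\B$ follows from Proposition \ref{formal} and Lemma \ref{infinite}.

Let $S\in\perf\w(X_A)$ be any non-zero object such that $HW^*(S,S)$ is concentrated in degrees $0$ and $1$, for instance a simple object of $\hh$. Since $n\ge2$, the sequence (R2) shows that $RW^d(S,S)=0$ for $d\ge n$, and that $RW^{n-1}(S,S)$ surjects onto $HW^0(S,S)^\vee\ne0$. So the top degree of $RW^*(S,S)$ is $n-1$. The condition on $S$ is preserved by any equivalence of the categories $\perf\w$. A compatible equivalence of the categories $\perf\rw$ would therefore preserve $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degenerate}]
Suppose that finitely many Lagrangians satisfied the generation criterion. Take $\mathbf L$ to contain them together with an orbit cylinder. Then $\Phi$ would be a quasi-equivalence by \cite[Theorem 1.1]{GGV}, contradicting Theorem \ref{main}.

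By Lemma \ref{infinite} and the first sentence of its proof, no finite set of objects split-generates the full category. A smooth category always has such a set.
\end{proof}

\subsection{An example}
We close with a consistency check, which is not used above. For the trivial representation at the level $z=0$, Lemma \ref{corep} gives
\[
\Hom^*(P_{0,\K},P_{0,\K})=H^*(S^1)\oplus\bigoplus_{\{v\in\Z^n:\ y(v)<0\}/A}\K[-1].
\]
For $n=2$ this agrees with the generators of the wrapped Floer cohomology of the orbit cylinder through the origin. These are $H^*(S^1)$ and one Reeb chord for each $A$-orbit of lattice vectors in a half-plane; compare \cite{CLMM}.

\end{document}
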